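\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ADM}{\mathrm{ADM}}

\title[The spacetime PMT via complete Jang graphs]
{The Hyperboloidal and Spacetime Positive Mass Theorem via Complete Jang Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

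\begin{document}

\begin{abstract}
We give a short deduction of the spacetime positive mass theorem in all dimensions, for asymptotically hyperboloidal and asymptotically flat initial data, from the Riemannian theorem of Brendle--Wang. The main observation is that Jang's equation with a bounded capillarity term has a smooth complete solution in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a simpler proof of the following two theorems of Hirsch--Khuri--Lesourd--Zhang \cite{HKLZ}. The definitions are recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:AH}
Suppose that $(M^n,g,k)$, $n\ge3$, is a complete asymptotically hyperboloidal initial data set with $\mu\ge|J|_g$. Then
\[
E\ge|P|.
\]
When $M^n$ is spin or $k=g$, we have $E=|P|$ precisely if the data are induced on a spacelike hypersurface of Minkowski space.
\end{theorem}

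\begin{theorem}\label{thm:AF}
Suppose that $(M^n,g,k)$, $n\ge3$, is a complete asymptotically flat initial data set with $\mu\ge|J|_g$. Then
\[
E_{\ADM}\ge|P_{\ADM}|.
\]
We have $E_{\ADM}=|P_{\ADM}|$ precisely if the data are induced on a spacelike hypersurface of a pp-wave
\begin{equation}\label{eq:pp}
\bigl(\R^{n+1},\,-2\,dt\,du+F(x,u)\,du^2+dx_1^2+\dots+dx_{n-1}^2\bigr),\qquad \Delta_xF\le0.
\end{equation}
\end{theorem}

As in \cite{HKLZ}, the inequalities are reduced to the Riemannian case. It is this reduction that we simplify. Besides standard elliptic theory, we use:
\begin{enumerate}
\item the statement of the Riemannian positive mass theorem of Brendle--Wang \cite{BW};
\item for Theorem \ref{thm:AH} only, the density theorem of Dahl--Sakovich \cite{DS}, to improve the decay rate.
\end{enumerate}
The equality cases then follow from the inequalities by the same rigidity theorems that are used in \cite{HKLZ}. We state these in Theorem \ref{thm:rigid} and do not reprove them.

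\medskip

The obstacle in high dimensions has been the possibility of singularities in limits of regularized Jang graphs. We avoid it by changing the equation. Write
\[
\Theta[f]=\Bigl(g^{ij}-\frac{f^if^j}{1+|\nabla f|^2}\Bigr)\Bigl(\frac{\nabla_{ij}f}{\sqrt{1+|\nabla f|^2}}-k_{ij}\Bigr)
\]
for the Jang operator.

\begin{theorem}\label{thm:Jang}
Let $(\Omega^n,g,k)$ be a smooth compact initial data set whose boundary $S$ is connected and satisfies $H>|\tr_Sk|$, and let $\varphi\in C^\infty(\Omega)$. For all sufficiently small $\lambda>0$ there are a connected relatively open set $N\subset\Omega$ containing $S$, and a smooth proper function $f:N\to\R$, such that
\begin{equation}\label{eq:Jang}
\Theta[f]=\lambda\tanh f\quad\text{on }N,\qquad f=\varphi\quad\text{on }S.
\end{equation}
The metric $\bar g=g+df^2$ is complete on $N$. If $\mu>|J|_g$, then the vector field $X$ of \eqref{eq:notation} satisfies
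\[
\tfrac12R_{\bar g}+\Div_{\bar g}X-|X|_{\bar g}^2>0.
\]
\end{theorem}

The right side of \eqref{eq:Jang} is bounded by $\lambda$, so a strict dominant energy condition absorbs it, however large $f$ becomes. It is also strictly increasing in $f$, and the maximum principle turns this into a Lipschitz bound for $\tanh f$. Hence $f$ is smooth where it is finite, and tends to $\pm\infty$ at every point of the frontier of its domain.

\medskip

We apply Theorem \ref{thm:Jang} on large compact domains, so the equation is never solved out to infinity. The boundary values are $\varphi=0$ in the hyperboloidal case and $\varphi=a\cdot x$ in the flat case. In both cases we obtain a complete manifold bounded by a nearly round sphere, and one Riemannian inequality (Proposition \ref{prop:boundary}) finishes the proof. Varying $a$ gives $E_{\ADM}\ge|P_{\ADM}|$ directly.

Thus the reduction needs no geometric measure theory, conformal blow-up, or shielding, although these remain inside the proof of \cite{BW}. It also dispenses with the boost theorem, the asymptotically flat density theorems, and the asymptotic analysis of Jang's equation on hyperboloidal ends.

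\section{Historical Background}\label{sec:history}

\subsection{Asymptotically flat initial data sets}
The theorem goes back to Schoen--Yau \cite{SY1,SY2}, who treated $k\neq0$ with the equation of Jang \cite{Jang}, and to Witten \cite{Witten}. For $n\le7$, Eichmair \cite{EichmairJang} proved $E_{\ADM}\ge0$, and Eichmair--Huang--Lee--Schoen \cite{EHLS} proved $E_{\ADM}\ge|P_{\ADM}|$. The latter paper also explains how the first inequality implies the second, through a density theorem and the boost theorem \cite{COM}. An approach to higher dimensions was proposed by Lohkamp \cite{Lohkamp2}.

Following work of Bi--Hao--He--Shi--Zhu \cite{BHHSZ}, Brendle--Wang \cite{BW} settled the Riemannian case in all dimensions, and three spacetime versions appeared. In \cite{HKLZ} the singular set of a limiting Jang graph is estimated and then blown up conformally. Tsang \cite{Tsang} also works with the limiting graph, and remarks that its graphical part is regular and complete by estimates of Eichmair. Brendle--Wang \cite{BW2} prove positivity of the energy under Schwarzschild-type asymptotics. They keep a small linear capillarity term, shield off the region where it is large as in \cite{LUY}, and rerun their dimension descent on the resulting incomplete manifold.

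\subsection{Asymptotically hyperboloidal initial data sets}
Here the Jang reduction was carried out by Sakovich \cite{Sakovich} for $n=3$, by Lundberg \cite{Lundberg} for $n\le7$, and in \cite{HKLZ} for all $n$. For $k=g$, Chru\'sciel--Delay \cite{CD} reduced the problem to the asymptotically flat one; see also \cite{Tsang}.

\subsection{Sources of the method}
The capillarity regularization, its gradient estimate, and the scalar curvature identity are due to Schoen--Yau \cite{SY2}. Absorbing a capillarity term into the strict energy condition is an idea of \cite{BW2}. Our barriers are variants of those in \cite{SY2,EichmairPlateau,EichmairJang}, and the interior gradient bound in Section \ref{sec:proofs} follows Korevaar \cite{Korevaar}. The closest result to Theorem \ref{thm:Jang} that we know is that of Jiang--Wang \cite[Lemma 4.1]{JW}, who construct a complete proper Jang graph for a hyperbolic comparison problem in which the solution is nonnegative. We are not aware of an earlier use of a bounded capillarity term, which handles blow-up in both directions.

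The boundary inequality \eqref{eq:LY} comes from Yau \cite{Yau} and Liu--Yau \cite{LY}. Nonconstant boundary values, and the recovery of the energy--momentum from large spheres, come from the work of Wang--Yau and Chen--Wang--Yau \cite{WY,WY2,CWY}. Capillary Jang equations on compact domains are applied to quasi-local mass in the spin case in \cite{Spin}. Proposition \ref{prop:boundary} is a linearized form of the theorem of Shi--Tam \cite{ShiTam}, and its proof adapts Lohkamp's flattening of an end \cite{Lohkamp} and Miao's smoothing of corners \cite{Miao}.

\section{Preliminaries}\label{sec:prelim}

An initial data set is a connected Riemannian manifold $(M^n,g)$ with a symmetric 2-tensor $k$. We put
\[
\pi=k-(\tr_gk)g,\qquad \mu=\tfrac12\bigl(R_g+(\tr_gk)^2-|k|_g^2\bigr),\qquad J=\Div_g\pi .
\]
The round metric on $S^{n-1}$ is $\sigma$, and its volume is $\omega_{n-1}$. The mean curvature of the unit sphere for the outward normal is $n-1$.

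For a background metric $b$ and a symmetric 2-tensor $e$, let
\[
U_b(e)=\tfrac12\bigl(\Div_be-d\tr_be\bigr),
\]
viewed as a 1-form or as a vector field. We use two standard linearizations. If $b$ is flat and $e$ is small in $C^2$, then
\begin{equation}\label{eq:linR}
\tfrac12R_{b+e}=\Div_bU_b(e)+O(\|e\|_{C^2}^2).
\end{equation}
If $S$ is a closed hypersurface with $b$-unit normal $\nu$ and second fundamental form $A$, then the first variation of its mean curvature is $H'(e)=-U_b(e)(\nu)-\frac12\langle A,e\rangle-\frac12\Div_S\bigl(e(\nu,\cdot)|_{TS}\bigr)$. Hence
\begin{equation}\label{eq:linH}
\int_SU_b(e)(\nu)\,dA=-\int_S\Bigl(H'(e)+\tfrac12\langle A,e\rangle\Bigr)dA.
\end{equation}

\subsection{Asymptotically hyperboloidal initial data sets}
From now on $b=(1+r^2)^{-1}dr^2+r^2\sigma$ is the metric of $\mathbb H^n$.

\begin{definition}
A complete initial data set without boundary is \emph{asymptotically hyperboloidal} if the complement of a compact set is identified with the exterior of a ball in $\mathbb H^n$, where
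\[
e:=g-b\in C^{\ell,\alpha}_{-\tau},\qquad \eta:=k-g\in C^{\ell-1,\alpha}_{-\tau},\qquad \mu,J\in C^{\ell-2,\alpha}_{-n-\tau_0}
\]
for some $\alpha\in(0,1)$, $\tau\in(\frac n2,n)$ and $\tau_0>0$. Its energy $E$ and momentum $P^i$ are the values at $V=\sqrt{1+r^2}$ and $V=x^i$ of
\begin{equation}\label{eq:mass}
\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\Bigl(2VU_b(e)+\tr_b(e+2\eta)\,dV-(e+2\eta)(\nabla^bV,\cdot)\Bigr)(\nu)\,dA .
\end{equation}
\end{definition}

Composing the chart with an isometry of $\mathbb H^n$ preserves the decay and acts on $(E,P)$ by the corresponding Lorentz transformation \cite{Michel}. So $E\ge|P|$ follows once $E\ge0$ is known in every such chart.

\subsection{Asymptotically flat initial data sets}

\begin{definition}
A complete initial data set without boundary is \emph{asymptotically flat} if the complement of a compact set is identified with the exterior of a ball in $(\R^n,\delta)$, where
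\[
g-\delta\in C^{\ell,\alpha}_{-q},\qquad k\in C^{\ell-1,\alpha}_{-q-1},\qquad \mu,J\in C^{0,\alpha}_{-n-q_0}
\]
for some $\alpha\in(0,1)$, $q\in(\frac{n-2}2,n-2)$ and $q_0>0$. Its ADM energy and momentum are determined by
\begin{equation}\label{eq:ADM}
\lim_{r\to\infty}\int_{S_r}\bigl(U_\delta(g-\delta)-\pi(v,\cdot)\bigr)(\nu)\,dA=(n-1)\omega_{n-1}\bigl(E_{\ADM}-v\cdot P_{\ADM}\bigr)
\end{equation}
for all $v\in\R^n$.
\end{definition}

The field in \eqref{eq:ADM} has integrable divergence, so the spheres may be replaced by the dilates of any centered ellipsoid.

\begin{remark}\label{rem:reg}
In Theorems \ref{thm:AH} and \ref{thm:AF} the data are smooth and $\ell\ge6$, as in \cite{HKLZ}. This matters only for the equality cases. We prove the inequalities for $\ell\ge2$, with $(g,k)$ locally of class $C^{2,\alpha}\times C^{1,\alpha}$. In the flat case we use only the integrability of $\mu$ and $J$, rather than their pointwise decay.
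\end{remark}

\subsection{Results from the literature}
The first result is \cite[Theorem 1.5]{BW} for an exactly Euclidean end and weight $1$. The mass then vanishes, whereas that theorem asserts it to be strictly positive.

\begin{theorem}[Brendle--Wang]\label{thm:BW}
Let $(N^n,g)$, $n\ge4$, be a smooth complete manifold without boundary, with an end $\mathcal E$ isometric to the exterior of a Euclidean ball, and possibly other ends. Let $Q>0$ be smooth, with $\partial^jQ=O(r^{-n-1-j})$ on $\mathcal E$ for all $j\ge0$. Then the inequality
\[
\int_N\Bigl(|d\phi|^2+\tfrac12R_g\phi^2\Bigr)\ge\int_NQ\phi^2
\]
fails for some smooth $\phi$ which is constant near infinity in $\mathcal E$ and has bounded support outside $\mathcal E$.
\end{theorem}

The second is a consequence of the approximation by conformally hyperbolic asymptotics in \cite[Section 4]{DS}; see also Theorem 1.1 there.

\begin{theorem}[Dahl--Sakovich]\label{thm:DS}
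Given asymptotically hyperboloidal data with $\mu\ge|J|_g$, there are such data on the same manifold with $(e,\eta)\in C^{2}_{-n}\times C^{1}_{-n}$ and with energy--momentum arbitrarily close to the given one.
\end{theorem}

The remaining results enter only in the equality cases.

\begin{theorem}\label{thm:rigid}
Let $(M^n,g,k)$ be smooth, with $\ell\ge6$ and $\mu\ge|J|_g$.
\begin{enumerate}
\item[\rm(i)] \textup{(\cite{HJZ})} If the data are asymptotically hyperboloidal and spin, and $E=|P|$, then they embed in Minkowski space.
\item[\rm(ii)] \textup{(\cite[Theorem 2]{HJM})} Suppose that the data are asymptotically hyperboloidal, $k=g$ and $E=|P|$. If $E\ge|P|$ holds for all metrics with the same scalar curvature in a $C^{2,\alpha}_{-\tau}$-neighborhood of $g$, then $(M^n,g)$ is hyperbolic space.
\item[\rm(iii)] \textup{(\cite[Theorem 5]{HH}, with \cite{HZ} for the form of the metric)} Suppose that the data are asymptotically flat and $E_{\ADM}=|P_{\ADM}|$. If $E_{\ADM}\ge|P_{\ADM}|$ holds for all asymptotically flat data with $\mu\ge|J|$ in a $C^{2,\alpha}_{-q}\times C^{1,\alpha}_{-q-1}$-neighborhood of $(g,k)$, then the data embed in a pp-wave \eqref{eq:pp}.
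\item[\rm(iv)] \textup{(\cite{BC,CM}; see also \cite{HZ})} If the data are asymptotically flat and embed in a pp-wave \eqref{eq:pp}, then their energy--momentum is proportional to the limit of the parallel null field $\partial_t$, so that $E_{\ADM}=|P_{\ADM}|$.
\end{enumerate}
\end{theorem}

\section{Reduction to a Boundary Inequality}\label{sec:boundary}

\subsection{The strict dominant energy condition}
On a compact domain, the usual conformal perturbation can be written down explicitly.

\begin{lemma}\label{lem:strict}
Let $\Omega\subset M$ be a compact connected domain with nonempty smooth boundary, on which $\mu\ge|J|_g$. Then $(g,k)|_\Omega$ is a limit in $C^{2,\alpha/2}\times C^{1,\alpha/2}$ of smooth data with $\mu>|J|$.
\end{lemma}

\begin{proof}
Choose a smooth function $v$ without critical points on $\Omega$. For large $\Lambda$, the function $u=-e^{\Lambda v}$ satisfies $-\Delta u>|k||du|$. The data $(g_t,k_t)=(e^{2tu}g,e^{tu}k)$ have
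\[
e^{2tu}\mu_t=\mu-(n-1)t\Delta u+O(t^2),\qquad e^{2tu}|J_t|_{g_t}=\bigl|J+(n-1)t\,k(\nabla u,\cdot)\bigr|_g .
\]
Thus $\mu_t>|J_t|_{g_t}$ for small $t>0$, and this persists after a fine mollification.
\end{proof}

\subsection{The Riemannian inequality}
For a metric $g$, a vector field $X$, and a hypersurface with unit normal $\nu$, define
\[
\cR(g,X)=\tfrac12R_g+\Div_gX-|X|_g^2,\qquad \cH=H-\langle X,\nu\rangle .
\]
These quantities glue in the same way as scalar and mean curvature.

\begin{lemma}\label{lem:glue}
Let $(N_\pm,g_\pm,X_\pm)$ be smooth, with $\cR>0$ and with isometric compact boundaries $S$. Suppose that $\cH_-\ge\cH_+$ for the normal pointing from $N_-$ to $N_+$. Then $N_-\cup_SN_+$ carries a smooth pair with $\cR>0$ which agrees with the given pairs outside any prescribed neighborhood of $S$.
\end{lemma}

\begin{proof}
Use the signed distance $t$ from $S$ as a coordinate. For a metric $dt^2+g_t$, let $A$ and $H$ refer to the level sets of $t$, and put $Z=X-H\partial_t$. Since the scalar curvature is $R_{g_t}-2\partial_tH-H^2-|A|^2$, we have
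\begin{equation}\label{eq:collar}
\cR=\Div Z+\tfrac12\bigl(R_{g_t}+H^2-|A|^2\bigr)-|Z+H\partial_t|^2,\qquad dt(Z)=-\cH .
\end{equation}
Extend $(g^\pm_t,Z^\pm)$ smoothly across $t=0$. On $|t|\le\varepsilon$, interpolate from $(g_t^-,Z^-)$ to $(g_t^+,Z^+)$ with weight $\chi(t/\varepsilon)$, where $\chi$ increases from $0$ to $1$, and define $X=Z+H\partial_t$. As $g_0^+=g_0^-$, the tensor $\partial_tg_t$ and the tangential derivatives of $g_t$ and $Z$ are bounded independently of $\varepsilon$. The only term of \eqref{eq:collar} that can be unbounded is $\varepsilon^{-1}\chi'\,dt(Z^+-Z^-)$, and it is bounded below because $dt(Z^+-Z^-)\ge0$ at $t=0$. Hence $\cR\ge-C$ for $|t|\le\varepsilon$, and nothing has changed elsewhere.

Now add $\psi(t)\partial_t$ to $X$. Here $\psi$ is supported in a fixed collar, $\psi'=C+1$ for $|t|\le\varepsilon$, and $|\psi|\le C'\varepsilon$ and $\psi'\ge-C'\varepsilon$ everywhere. This changes $\cR$ by $\psi'+O(\varepsilon)$, which makes it positive for small $\varepsilon$.
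\end{proof}

\begin{proposition}\label{prop:boundary}
For $n\ge3$ there are constants $\theta_0,C>0$ with the following property. Let $(N^n,g)$ be smooth, connected and complete, with boundary $S^{n-1}$, and let $\cR(g,X)>0$. Suppose that the boundary metric is $\sigma+s$, and that $\cH\ge n-1+\zeta$ for the outward normal, where $\zeta$ is smooth and
\[
\|s\|_{C^2}+\|\zeta\|_{C^0}\le\theta\le\theta_0 .
\]
Then
\[
\int_{S^{n-1}}\Bigl(\zeta+\tfrac12\tr_\sigma s\Bigr)dA_\sigma\le C\theta^2 .
\]
\end{proposition}

\begin{proof}
Let $\xi=\zeta+\frac12\tr_\sigma s$, and let $m=O(\theta)$ be its mean value. Solve $\Delta_\sigma v=\xi-m$, so that $|\nabla^\sigma v|=O(\theta)$. Fix a cutoff $\chi(r)$ which is $1$ near $r=1$ and vanishes for $r\ge2$. On $\{r\ge1\}\subset\R^n$ define
\begin{gather*}
g_+=\delta+\gamma,\qquad \gamma=\chi r^2s,\qquad X_+=-U_\delta(\gamma)-mr^{-n}\partial_r+Z,\\
Z=r^{1-n}\bigl(\chi'\nabla^\sigma v-\chi(\xi-m)\partial_r\bigr).
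\end{gather*}
The sphere $r=1$ has metric $\sigma+s$, unit normal $\partial_r$, and mean curvature $n-1$. There $U_\delta(\gamma)(\partial_r)=-\frac12\tr_\sigma s$, so $\langle X_+,\partial_r\rangle=-\zeta$ and $\cH_+=n-1+\zeta\le\cH$. Since $\Div_\delta Z=0$ and $X_+=O(\theta)$, formula \eqref{eq:linR} gives
\[
\cR(g_+,X_+)=
\begin{cases}
mr^{-n-1}+O(\theta^2),&1\le r\le2,\\
mr^{-n-1}-m^2r^{-2n},&r\ge2 .
\end{cases}
\]

Suppose that $m>C\theta^2$ with $C$ large. Then $\cR(g_+,X_+)>0$. Lemma \ref{lem:glue} yields a complete manifold $(\hat N,g)$ without boundary, and a field $X$ with $\cR>0$, such that $g=\delta$ and $X=-mr^{-n}\partial_r$ on $\{r\ge2\}$. For $\phi$ as in Theorem \ref{thm:BW}, the flux of $\phi^2X$ at infinity vanishes, and so
\[
\int_{\hat N}\Bigl(|d\phi|^2+\tfrac12R_g\phi^2\Bigr)=\int_{\hat N}\Bigl(\cR\phi^2+|\nabla\phi+\phi X|^2\Bigr)\ge\int_{\hat N}\cR\phi^2 .
\]
If $n\ge4$, this contradicts Theorem \ref{thm:BW} with $Q=\cR$.

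If $n=3$, we add a dimension. Give $(\hat N\setminus\{r>3\})\times S^1$ the metric $g+(T+u)^2d\vartheta^2$, where $u$ is supported in $\{r\ge2\}$ and equals $x^1$ near $r=3$. The factor $S^1$ changes $\cR$ by $O(1/T)$ on a compact set, so $\cR>0$ for large $T$. Near its boundary, this manifold is isometric to the tube of radius $3$ about a circle of radius $T$ in $\R^4$. Place the origin of $\R^4$ on that circle, and give the exterior of the tube the field $-m'|y|^{-5}y$. For small $m'>0$ this has $\cR>0$, and $\cH_--\cH_+=m/27+O(m')>0$. After gluing by Lemma \ref{lem:glue}, we reach the same contradiction in dimension $4$.
\end{proof}

\section{Existence and Regularity of Complete Jang Graphs}\label{sec:Jang}

For a smooth function $f$ on a smooth initial data set, let
\begin{equation}\label{eq:notation}
\begin{gathered}
W=\sqrt{1+|\nabla f|^2},\qquad w=\frac{\nabla f}{W},\qquad h=\frac{\nabla^2f}{W},\qquad \bar g=g+df^2,\\
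K^i=\bar g^{ij}k_{jl}w^l,\qquad X^i=\bar g^{ij}(h-k)_{jl}w^l .
\end{gathered}
\end{equation}
Here $\bar g^{ij}=g^{ij}-w^iw^j$, so that every 1-form $\omega$ satisfies
\begin{equation}\label{eq:norm}
|\omega|_{\bar g}^2=W^{-2}\bigl(|\omega|_g^2+|\omega\wedge df|_g^2\bigr).
\end{equation}
The graph of $f$ has mean curvature $H_f=\tr_{\bar g}h=\Div_gw$, and $\Theta:=\Theta[f]=H_f-\tr_{\bar g}k$. We need the following identity for arbitrary $f$, so we recall its proof.

\begin{proposition}[Schoen--Yau identity]
For every $f$,
\begin{equation}\label{eq:SY}
\cR(\bar g,X)=\mu-J(w)+\tfrac12|h-k|_{\bar g}^2+\tfrac12\Theta^2+\Theta\tr_gk+w(\Theta).
\end{equation}
\end{proposition}

\begin{proof}
Put $u=\log W$, and let $\bar\nabla$ be the $\bar g$-gradient. Then $\nabla_iw^j=\bar g^{jl}h_{il}$, $\nabla_ww=\bar\nabla u$, and $X=\bar\nabla u-K$. Commuting derivatives in $\Div_g\nabla_ww$ gives
\begin{equation}\label{eq:Jacobi}
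\Div_g\bar\nabla u=w(H_f)+|h|_{\bar g}^2+\Ric_g(w,w).
\end{equation}
Differentiation of $K=k(w,\cdot)^\sharp-k(w,w)w$, the Gauss equation, and the definition of $\mu$ give, respectively,
\begin{align*}
\Div_gK&=J(w)+w(\tr_{\bar g}k)+\langle h,k\rangle_{\bar g}+K(u)-k(w,w)H_f,\\
R_{\bar g}&=R_g-2\Ric_g(w,w)+H_f^2-|h|_{\bar g}^2,\\
R_g&=2\mu+|k|_{\bar g}^2+2|K|_{\bar g}^2-(\tr_{\bar g}k)^2-2k(w,w)\tr_{\bar g}k .
\end{align*}
Insert these four formulas into $\frac12R_{\bar g}+\Div_{\bar g}X=\frac12R_{\bar g}+\Div_g\bar\nabla u-\Div_gK+X(u)$. Then use $|K|_{\bar g}^2-K(u)+X(u)=|X|_{\bar g}^2$ and $\tr_{\bar g}k+k(w,w)=\tr_gk$.
\end{proof}

Both of our gradient estimates come from the next lemma, which concerns the operator
\[
\cL=\bar g^{ij}\nabla_i\nabla_j+(2K-H_fw)^i\nabla_i .
\]

\begin{lemma}\label{lem:max}
Suppose that $|\Ric_g|$, $|k|$, $|\nabla k|$ and $|\Theta|$ are at most $C_0$. Then $|\cL f|$ and the coefficients of $\cL$ are bounded by a constant $C=C(n,C_0)$. If $\psi W$ has a positive interior maximum, then at that point
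\begin{equation}\label{eq:max}
\cL\psi\le\bigl(C-w(\Theta)\bigr)\psi .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $H_f=\Theta+\tr_{\bar g}k$ is bounded and $\cL f=(H_f+2k(w,w))/W$. In \eqref{eq:Jacobi} substitute
\begin{align*}
\Div_g\bar\nabla u&=\bar g^{ij}\nabla_{ij}u-H_fw(u)-|du|_{\bar g}^2,\\
w(H_f)&=w(\Theta)+\tr_{\bar g}\nabla_wk-2K(u).
\end{align*}
This gives $\cL u-|du|_{\bar g}^2\ge w(\Theta)-C$, that is, $\cL W^{-1}\le(C-w(\Theta))W^{-1}$. At the maximum point, a positive multiple of $W^{-1}$ touches $\psi$ from above, and \eqref{eq:max} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Jang}]
For $0<\varepsilon,\lambda\le1$, consider on all of $\Omega$ the problem
\begin{equation}\label{eq:reg}
\Theta[f]=\beta(f),\qquad f|_S=\varphi,\qquad\text{where }\beta(t)=\lambda\tanh t+\varepsilon t .
\end{equation}
We first estimate its solutions, with constants independent of $\varepsilon$.

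\medskip
\emph{Step 1: Barriers.} Call $f_+$ an \emph{upper barrier} if it is smooth and bounded below on a collar $S\times[0,1)$, equals $\varphi$ on $S$, has inward slope tending uniformly to $+\infty$ at the inner edge of the collar, and satisfies $\Theta[f_+]\le-c$ for a constant $c>0$. Then
\begin{equation}\label{eq:compare}
f\le f_+\quad\text{on the collar, whenever }\lambda+\varepsilon|\inf f_+|<c .
\end{equation}
Indeed, the slope condition ensures that $f-f_+$ attains its supremum. At a positive maximum we would have $-c<\beta(f)=\Theta[f]\le\Theta[f_+]\le-c$. Lower barriers are defined by reversing signs.

Let $d$ be the distance to $S$, and choose $d_0$ so that the level sets $S_d$, $d\le d_0$, are smooth and satisfy $H>|\tr_{S_d}k|$. Put $f_\pm=\varphi\mp\Lambda\log(1-d/d_0)$. As $\Lambda\to\infty$ we have $w\to\pm\nabla d$. By \eqref{eq:norm}, the term of $\Theta[f_\pm]$ containing the second derivative of the logarithm is $O(\Lambda^{-2})$. Therefore $\Theta[f_\pm]\to\mp H_{S_d}-\tr_{S_d}k$ uniformly, and $f_\pm$ are barriers for large $\Lambda$. For small $\lambda$ and $\varepsilon$, it follows that $W\le C$ on $S$.

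\medskip
\emph{Step 2: The gradient estimate.} At an interior maximum of $f$ we have $\beta(f)\le-\tr_gk$, and at an interior minimum the reverse inequality holds. Hence $|\beta(f)|\le C$, and Lemma \ref{lem:max} applies. Take $\psi=\beta'(f)$. Since
\[
|\beta''|\le2\beta',\qquad |\beta'''|\le4\beta',\qquad |df|_{\bar g}\le1,
\]
we have $\cL\psi=\beta''(f)\cL f+\beta'''(f)|df|_{\bar g}^2\ge-C\psi$. At an interior maximum of $\psi W$, inequality \eqref{eq:max} therefore gives
\[
\beta'(f)\bigl(W-W^{-1}\bigr)=w(\Theta)\le C .
\]
Together with Step 1 and $\beta'\le2$, this proves
\begin{equation}\label{eq:key}
\Bigl(\frac{\lambda}{\cosh^2f}+\varepsilon\Bigr)W\le C\qquad\text{on }\Omega .
\end{equation}

\medskip
\emph{Step 3: Existence for $\varepsilon>0$.} For fixed $\varepsilon$, Step 2 bounds $f$ in $C^1$. Bounds on all higher derivatives follow from \cite[Theorem 13.7]{GT} and Schauder theory. These estimates are uniform when $(k,\varphi)$ is replaced by $(tk,t\varphi)$, $0\le t\le1$. The linearized Dirichlet problem is invertible because $\beta'>0$, and $f=0$ is a solution for $t=0$. The continuity method gives a smooth solution $f_\varepsilon$ of \eqref{eq:reg}.

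\medskip
\emph{Step 4: The limit.} By \eqref{eq:key}, the functions $\tanh f_\varepsilon$ are $C/\lambda$-Lipschitz. Along a sequence $\varepsilon\to0$ they converge uniformly to a continuous function $z:\Omega\to[-1,1]$. Let $N$ be the component of $\{|z|<1\}$ containing $S$. On compact subsets of $N$ the functions $f_\varepsilon$ are bounded, and by \eqref{eq:key} so are their gradients. They therefore converge smoothly to $f=\operatorname{artanh}z$, which solves \eqref{eq:Jang}.

Each set $\{x\in N:|f(x)|\le T\}$ is closed in $\Omega$, so $f$ is proper. As $|df|_{\bar g}\le1$, the metric $\bar g$ is complete. Finally $w(\Theta)\ge0$ and $|\Theta|\le\lambda$, so \eqref{eq:SY} gives
\[
\cR(\bar g,X)\ge\mu-|J|_g-\lambda|\tr_gk| .
\]
If $\mu>|J|_g$ on $\Omega$, this is positive for small $\lambda$.
\end{proof}

\section{Large Spheres and Proof of Main Theorems}\label{sec:proofs}

We apply Theorem \ref{thm:Jang} to compact domains $\Omega\subset M$ whose size is measured by a large parameter $L$. On each of them we first use Lemma \ref{lem:strict} to make the data smooth with $\mu>|J|$. The perturbation is taken so small that the decay estimates persist (with $\alpha/2$ in place of $\alpha$) and the flux integrals below change by at most $1/L$. All constants $C$ are independent of $L$, whereas $\lambda$ may depend on $L$.

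\subsection{The asymptotically hyperboloidal case}
Let $S=\{r=L\}$ and $V=\sqrt{1+L^2}$. For the metric $b$, the sphere $S$ has $A=(V/L)\,b$, and $\nabla^b\sqrt{1+r^2}=L\nu$ along $S$. The integrand of \eqref{eq:mass} for the energy is thus $2VU_b(e)(\nu)+L\tr_S(e+2\eta)$. Using \eqref{eq:linH} and $V^2-L^2=1$, we find
\begin{equation}\label{eq:E}
\lim_{L\to\infty}\int_S\Bigl(VH'(e)-L\tr_S\eta+\frac1{2L}\tr_Se\Bigr)dA_b=-(n-1)\omega_{n-1}E .
\end{equation}
For the metric $g$ we have $H=(n-1)V/L+H'(e)+O(L^{-2\tau})$ and $\tr_Sk=n-1+\tr_S\eta+O(L^{-2\tau})$. Hence
\begin{equation}\label{eq:Hvec}
L^2\bigl(H^2-(\tr_Sk)^2\bigr)=(n-1)^2+2(n-1)L\bigl(VH'(e)-L\tr_S\eta\bigr)+O(L^{2-2\tau}).
\end{equation}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:AH}]
It suffices to show that $E\ge0$, and by Theorem \ref{thm:DS} we may assume the decay rate $\tau=n$. By \eqref{eq:Hvec}, $H>|\tr_Sk|$ for large $L$. Apply Theorem \ref{thm:Jang} to the domain bounded by $S$, with $\varphi=0$.

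Let $\nu$ be the outward $g$-unit normal of $S$. As $f$ vanishes on $S$, the metrics $g$ and $\bar g$ agree on $TS$. For $\bar g$, the unit normal of $S$ is $\nu/W$ and the mean curvature is $H/W$. Moreover $\Theta=0$ and $\tr_Sh=f_\nu H/W$ on $S$, so that
\[
\bar g(X,\nu/W)=f_\nu W^{-2}(h-k)(\nu,\nu)=-f_\nu\tr_S(h-k)=f_\nu\tr_Sk-f_\nu^2H/W .
\]
Since $W^2-f_\nu^2=1$, the pair $(\bar g,X)$ satisfies
\begin{equation}\label{eq:LY}
\cH=WH-f_\nu\tr_Sk\ge\sqrt{H^2-(\tr_Sk)^2}.
\end{equation}

Now rescale to $(L^{-2}\bar g,L^2X)$, which multiplies $\cH$ by $L$. By \eqref{eq:Hvec} and \eqref{eq:LY}, Proposition \ref{prop:boundary} applies with $\theta=CL^{2-n}$ and
\[
s=L^{-2}e|_{TS},\qquad \zeta=L\bigl(VH'(e)-L\tr_S\eta\bigr)+O(\theta^2).
\]
Multiply its conclusion by $L^{n-2}$. It then says that the integral in \eqref{eq:E} is at most $CL^{2-n}$, and so $E\ge0$.
\end{proof}

\subsection{The asymptotically flat case}
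Fix $a\in\R^n$, and set
\[
f_0=a\cdot x,\qquad W_0=\sqrt{1+|a|^2},\qquad w_0=a/W_0,\qquad \bar\delta=\delta+df_0^2,\qquad \rho=|x|_{\bar\delta}.
\]
The metric $\bar\delta$ is flat, and the level sets of $\rho$ are its round spheres. For large $L$, the ellipsoid $\{\rho=4L\}$ satisfies $H>|\tr_Sk|$. Let $f$ be the solution constructed in Theorem \ref{thm:Jang} on the enclosed domain, with $\varphi=f_0$ near the boundary. By \emph{rescaling} we mean passing to $(L^{-2}g,L^{-1}k,L^{-1}f)$ and the coordinates $x/L$. Put $\theta=L^{-q}$.

\begin{lemma}\label{lem:close}
If $L$ is large and $\lambda$ is sufficiently small, then $N$ contains $\{L/4\le\rho\le4L\}$. After rescaling, $|\Theta[f]|\le\theta^2$ and
\[
\|f-f_0\|_{C^3(\{2/3\le\rho\le2\})}\le C\theta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The height estimate.} We look for barriers of the form
\[
f_\pm=f_0\pm\int_\rho^{4L}p(t)\,dt,\qquad \rho_0<\rho\le4L,
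\]
with $p>0$ decreasing and $\rho_0$ independent of $L$. In this step $W$ and $\bar g$ refer to $f_\pm$, and $o(1)$ denotes a quantity that tends uniformly to zero as $\rho_0\to\infty$.

Let $W_*^2=1+|df_0|_g^2$. For every value of $p$ we have $|W-W_*|\le Cp$ and $1+p\le CW$. Hence $(1+p)W_*/W\le1+Cp/(1+p)$. By \eqref{eq:norm} and $|d\rho|_{\bar\delta}=1$, there is a constant $B$ depending only on $a$ such that
\[
|d\rho|_{\bar g}^2=(1+o(1))\frac{W_*^2}{W^2}\le(1+o(1))\frac{1+Bp}{(1+p)^3}.
\]
Accordingly, define $p(\rho)$ by
\[
q\log\frac{\rho}{\rho_0}=\int_{p(\rho)}^\infty\frac{1+Bt}{t(1+t)^3}\,dt .
\]
Then $-p'|d\rho|_{\bar g}^2\le(q+o(1))p/\rho$. Also $p\to\infty$ as $\rho\downarrow\rho_0$, and $p\ge C^{-1}(\rho_0/\rho)^q$ everywhere, while $p\le C(\rho_0/\rho)^q$ for $\rho\ge2\rho_0$. Here $C$ does not depend on $\rho_0$.

The Euclidean Hessian $\partial^2\rho=(\bar\delta-d\rho^2)/\rho$ is nonnegative, and $\bar g=(1+o(1))\bar\delta$ on vectors tangent to the level sets of $\rho$. Thus $\tr_{\bar g}\partial^2\rho\ge(n-1-o(1))/\rho$. The Christoffel symbols of $g$ and the tensor $k$ are $O(\rho^{-q-1})$, so
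\[
\pm W\Theta[f_\pm]\le\bigl(q-(n-1)+o(1)\bigr)\frac p\rho+C\rho^{-q-1}(1+p).
\]
The last term is at most $C\rho_0^{-q}p/\rho$, and $q<n-2$. So the right side is at most $-p/\rho$ once $\rho_0$ is fixed large enough, and $f_\pm$ are barriers. For small $\lambda$, apply \eqref{eq:compare} to $f_\varepsilon$ and let $\varepsilon\to0$. This shows that $N$ contains $\{\rho_0<\rho\le4L\}$ and that $f_-\le f\le f_+$ there.

\medskip
\emph{Step 2: The gradient estimate.} Now rescale. On $\mathcal A=\{1/4\le\rho\le4\}$ we have $|f-f_0|\le C\theta$, and $(g-\delta,k)$ is $O(\theta)$ in $C^{2,\alpha/2}\times C^{1,\alpha/2}$. The equation reads $\Theta=L\lambda\tanh(Lf)$. Take $\lambda$ so small that the function $t\mapsto L\lambda\tanh(Lt)$ has $C^2$ norm at most $\theta^2$.

Fix a smooth function $\chi$ which equals $1$ on $\{1/2\le\rho\le3\}$ and $-1$ on $\partial\mathcal A$. Put $v=f-f_0+\chi$ and $\psi=e^{\Lambda v}-1$. Then $\psi W$ has a positive interior maximum on $\mathcal A$. Since $w(\Theta)\ge0$ and $|\cL v|\le C$, Lemma \ref{lem:max} gives $\Lambda^2|dv|_{\bar g}^2\le C(1+\Lambda)$ at that point. For a fixed large $\Lambda$, therefore,
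\[
\frac12\ge|dv|_{\bar g}\ge\langle dv,df\rangle_{\bar g}=\frac{\langle\nabla v,\nabla f\rangle_g}{W^2}\ge1-\frac CW .
\]
So $\psi W\le C$ on $\mathcal A$, and $W\le C$ on $\{1/2\le\rho\le3\}$.

\medskip
\emph{Step 3: Higher derivatives.} The equation is now uniformly elliptic. By \cite[Theorem 13.6]{GT} and Schauder theory, $f$ is bounded in $C^{2,\alpha'}$ on a smaller annulus, for some $\alpha'\in(0,\alpha/2]$. Write the equation as
\[
\bar g^{ij}\partial_i\partial_j(f-f_0)=\bar g^{ij}\bigl(\Gamma_{ij}^l\partial_lf+Wk_{ij}\bigr)+W\Theta .
\]
The coefficients are bounded in $C^{1,\alpha'}$, and the right side is $O(\theta)$ in $C^{1,\alpha'}$. The interior Schauder estimate completes the proof.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:AF}]
Rescale, and remove $\{\rho>1\}$ from $N$. What remains is complete for $\bar g$, has $\cR(\bar g,X)>0$, and is bounded by the unit sphere $S$ of $\bar\delta$. By Lemma \ref{lem:close}, near $S$ the tensor $\gamma=\bar g-\bar\delta$ is $O(\theta)$ in $C^2$, and $X$ is $O(\theta)$ in $C^1$. Apply Proposition \ref{prop:boundary} with
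\[
s=\gamma|_{TS},\qquad \zeta=\cH-(n-1)=H'(\gamma)-\langle X,\nu\rangle+O(\theta^2).
\]
In view of \eqref{eq:linH}, it gives
\begin{equation}\label{eq:flux}
\int_S\bigl\langle U_{\bar\delta}(\gamma)+X,\nu\bigr\rangle_{\bar\delta}\,dA_{\bar\delta}\ge-C\theta^2 .
\end{equation}

This flux depends only on the data near $S$. To evaluate it, multiply $g-\delta$, $k$ and $f-f_0$ by a cutoff which is $1$ near $S$ and vanishes for $\rho\le3/4$. This produces data on the whole ball $\{\rho\le1\}\subset\R^n$ for which $h$, $k$, $X$, $\Theta$ and $w-w_0$ are $O(\theta)$ in $C^1$. For these data, \eqref{eq:SY} and \eqref{eq:linR} yield
\[
\Div\bigl(U_{\bar\delta}(\gamma)+X\bigr)=\Div\bigl(U_\delta(g-\delta)-\pi(w_0,\cdot)^\sharp+\Theta w_0\bigr)+O(\theta^2).
\]
The metrics $\delta$ and $\bar\delta$ have the same divergence operator, and $dV_{\bar\delta}=W_0\,dV_\delta$. Integrate over the ball, and use \eqref{eq:flux} together with $|\Theta|\le\theta^2$ on $S$. We obtain
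\[
\int_S\bigl(U_\delta(g-\delta)-\pi(w_0,\cdot)\bigr)(\nu)\,dA_\delta\ge-C\theta^2 .
\]
Undoing the rescaling multiplies this inequality by $L^{n-2}$, and $L^{n-2}\theta^2\to0$ because $q>\frac{n-2}2$. By \eqref{eq:ADM}, $E_{\ADM}\ge w_0\cdot P_{\ADM}$. As $a$ varies, $w_0$ fills the open unit ball. Hence $E_{\ADM}\ge|P_{\ADM}|$.
\end{proof}

\subsection{The equality cases}
We have proved both inequalities at the regularity stated in Remark \ref{rem:reg}. The neighborhood hypotheses in Theorem \ref{thm:rigid}\,(ii) and (iii) are therefore satisfied. Parts (iii) and (iv) of that theorem complete the proof of Theorem \ref{thm:AF}. Parts (i) and (ii) show that equality in Theorem \ref{thm:AH} forces an embedding in Minkowski space.

Conversely, suppose that asymptotically hyperboloidal data lie in Minkowski space. On $S=\{r=L\}$, the trace-free parts of $k|_{TS}$ and of the second fundamental form are $O(L^{-\tau})$. The Gauss equation thus gives
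\[
R_S=\frac{n-2}{n-1}\bigl(H^2-(\tr_Sk)^2\bigr)+O(L^{-2\tau}).
\]
On the other hand, linearizing the scalar curvature at $L^2\sigma$ gives
\[
\int_S\Bigl(R_S-\frac{(n-1)(n-2)}{L^2}\Bigr)dA_b=-\frac{n-2}{L^2}\int_S\tr_Se\,dA_b+O(L^{n-1-2\tau}).
\]
Combined with \eqref{eq:Hvec}, these formulas show that the integral in \eqref{eq:E} is $O(L^{n-2\tau})$. So $E=0$, and the inequality gives $P=0$. This completes the proof of Theorem \ref{thm:AH}.\qed

\end{document}
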